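\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\begin{center}
{\Large\textbf{Optimal equidistribution of Kronecker sequences and the Fibonacci lattice in Wasserstein metric by elementary transport}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We give a short proof that in dimension $d \ge 2$, the first $N$ terms of a badly approximable Kronecker sequence are at distance $O(N^{-1/d})$ from the uniform measure on the torus in the Wasserstein metric $W_p$, uniformly in $1 \le p \le \infty$. This contains a theorem of Borda and Giannoni, and removes the logarithmic factor from their estimate for $W_\infty$. The proof uses no harmonic analysis: we show that $W_\infty$ is bounded by an average of covering radii. The method extends to higher rank lattices. A separate elementary construction gives the optimal rate in $W_\infty$ for the Fibonacci lattice on the sphere.
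\end{abstract}

\section{Introduction}

The Wasserstein metric $W_p$ measures the equidistribution of a finite point set by how far the mass of its empirical measure $\mu_N$ has to travel in order to become the uniform probability measure $\Vol$. The strongest of these metrics is $W_\infty$, which records the longest distance travelled. For any $N$ points in the torus $\T^d=\R^d/\Z^d$ or the sphere $\mathbb{S}^d$, a volume comparison gives $W_p(\mu_N,\Vol) \gg N^{-1/d}$ for all $1\le p\le\infty$. This paper concerns arithmetic point sets that attain this rate. Definitions are collected in Section \ref{notation}.

Consider the Kronecker sequence $n\alpha \in \T^d$, where $d\ge2$ and $\alpha\in\R^d$ is badly approximable: for some $c>0$,
\begin{equation}\label{bad}
\|\langle k,\alpha\rangle\| \ge c\,\|k\|_\infty^{-d} \qquad \textrm{for all } k\in\Z^d,\ k\ne0 .
\end{equation}
Brown and Steinerberger \cite[Theorem 5]{BS} obtained the optimal rate for $p=2$. Borda and Giannoni \cite[Theorem 1]{BG} recently proved
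\begin{equation}\label{BGbound}
\begin{split}
W_p(\mu_N,\Vol) &\ll p^{(d+1)/(2d)}N^{-1/d}, \qquad 1\le p<\infty, \\
W_\infty(\mu_N,\Vol) &\ll (\log N)^{(d+1)/(2d)}N^{-1/d},
\end{split}
\end{equation}
and left open whether the logarithm is needed. Their proof combines a heat kernel smoothing inequality of Borda and Cuenin \cite{BC}, a quantitative Kronecker theorem of Cassels, a lattice point count of Fregoli and a comparison of $W_\infty$ with $W_{\log N}$. We prove \eqref{BGbound} by a direct argument, which also removes both the logarithm and the dependence on $p$.

\begin{thm}\label{main}
Let $d\ge2$, let $\alpha\in\R^d$ satisfy \eqref{bad}, and let $\mu_N=N^{-1}\sum_{n=1}^N\delta_{n\alpha}$. For all $N\ge1$ and $1\le p\le\infty$,
\[ W_p(\mu_N,\Vol)\le W_\infty(\mu_N,\Vol)\ll (cN)^{-1/d} \]
with an implied constant depending only on $d$.
\end{thm}

A sequence with the optimal rate in $W_\infty$ for every $N$ was previously constructed by Gw\'o\'zd\'z \cite{GW}. Hers is a digital sequence, and her proof rests on its nearly exact point counts in dyadic cubes. For Kronecker sequences it turns out to be enough to know the size of the largest holes. Let
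\[ r_M=\max_{x\in\T^d}\ \min_{0\le h<M}\|x+h\alpha\| \]
be the covering radius of $M$ consecutive terms of the sequence.

\begin{thm}\label{covering}
Let $d\ge1$, let $\alpha\in\R^d$ be arbitrary, and let $\mu_N=N^{-1}\sum_{n=1}^N\delta_{n\alpha}$. For all $N\ge1$,
\[ r_N\le W_\infty(\mu_N,\Vol)\le\frac{16}{N}\sum_{M=1}^N r_M . \]
\end{thm}

Theorem \ref{main} follows from this and the classical estimate $r_M\ll M^{-1/d}$ for badly approximable vectors (see \cite[Chapter V]{CA} and \cite{DGLPS}), whose short proof we include.

Theorem \ref{covering} rests on two observations. First, translate the Voronoi cells of $M$ consecutive terms to the origin and add them up. This gives a probability measure supported in the ball of radius $r_M$, and its convolution with $\mu_N$ has density within $M/N$ of $1$. Second, a measure with density within $\varepsilon$ of $1$ can be turned into its translate by $y$ while moving no mass farther than $4\varepsilon|y|$. It only remains to sum over dyadic values of $M$.

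The first observation is a variant of the return time argument of Kac \cite{KA}. The second is related to the estimate of $W_\infty$ by bounded vector fields due to Sodin and Tsirelson \cite{ST}, and to the estimate for nearly constant densities due to Garc\'ia Trillos and Slep\v{c}ev \cite{GS}, who also sum over dyadic scales. Averaging transports between translates of a measure appears in Dudko and Favorov \cite{DF}. We do not use any of these results. Apart from the basic properties of $W_\infty$, the proof of Theorem \ref{main} takes only Minkowski's convex body theorem for granted.

We also treat the lattices on the sphere studied in \cite{ABD,BG}. The Lambert map $\phi:\T\times[0,1]\to\mathbb{S}^2$,
\[ \phi(x,y)=\left(2\sqrt{y(1-y)}\cos(2\pi x),\ 2\sqrt{y(1-y)}\sin(2\pi x),\ 1-2y\right), \]
sends Lebesgue measure to $\Vol$. Put $s_n=\phi(n\alpha,n/N)$ for $0\le n<N$. The Fibonacci lattice is the case where $\alpha$ is the golden mean, or where $N=F_m$ and $\alpha=F_{m-1}/F_m$. In both cases the hypothesis of the next theorem holds with an absolute constant $c$.

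\begin{thm}\label{sphere}
Let $\alpha\in\R$, $N\ge1$ and $c>0$ satisfy $n\|n\alpha\|\ge c$ for all $1\le n\le\sqrt N$, and let $\mu_N=N^{-1}\sum_{n=0}^{N-1}\delta_{s_n}$. For all $1\le p\le\infty$,
\[ W_p(\mu_N,\Vol)\le W_\infty(\mu_N,\Vol)\le\frac{38}{c\sqrt N}. \]
\end{thm}

Under the same hypothesis, \cite[Theorem 2]{BG} gives $W_p(\mu_N,\Vol)\ll(2-p)^{-5/2}N^{-1/2}$ for $1\le p<2$, and the case $p=2$ is left open there. The remaining topics of \cite{BG}, namely $L^2$ discrepancy and modular curves, are not considered here.

Section \ref{further} fixes notation and states the higher rank result. Theorems \ref{main} and \ref{covering} are proved completely in Sections \ref{approach} and \ref{kronecker}. Section \ref{higher} deals with higher rank, and Section \ref{spheresection}, which can be read independently, with the sphere.

\section{Notation and further results}\label{further}

\subsection{Notation}\label{notation}

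We write $|x|$ for the Euclidean norm and $\|x\|$ for the Euclidean distance from $x$ to the nearest integer point. The torus carries the metric $\|x-y\|$, and the sphere the geodesic metric. For Borel probability measures $\mu$ and $\nu$, the distance $W_p(\mu,\nu)$ is the infimum of the $L^p(\pi)$ norm of the metric over all couplings $\pi$ of $\mu$ and $\nu$. It satisfies the triangle inequality, and $W_p\le W_\infty$.

The radius of a probability measure $\kappa$ on $\T^d$ is $\rad(\kappa)=\max\{\|y\|:y\in\mathrm{supp}\,\kappa\}$. It is subadditive under convolution. Coupling $x$ with $x+y$ shows that
\begin{equation}\label{trivial}
W_\infty(\nu,\nu*\kappa)\le\rad(\kappa).
\end{equation}
For a signed measure $\sigma$ on $\T^d$, let $\|\sigma\|_\infty$ be the $L^\infty$ norm of its density, or $\infty$ if it has no density. If $\rho\ge0$ is a measure, then $\|\sigma*\rho\|_\infty\le\|\sigma\|_\infty\,\rho(\T^d)$. In particular, for probability measures $\nu$ and $\kappa$,
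\begin{equation}\label{contract}
\|\nu*\kappa-\Vol\|_\infty\le\|\nu-\Vol\|_\infty .
\end{equation}

\subsection{Higher rank lattices}

Let $\alpha_1,\ldots,\alpha_m\in\R^d$, and write $n\cdot\alpha=n_1\alpha_1+\cdots+n_m\alpha_m$ for $n\in\Z^m$. Following \cite{BG}, we assume
\begin{equation}\label{mult}
I=\inf_{k\in\Z^d\setminus\{0\}}\ \psi(\|k\|_\infty)\prod_{j=1}^m\|\langle k,\alpha_j\rangle\|>0,
\end{equation}
where $\psi:[1,\infty)\to[1,\infty)$ and $x^{-d}\psi(x)$ is nondecreasing. Let $\psi^{-1}(y)=\sup\{x\ge1:\psi(x)\le y\}$.

\begin{thm}\label{rank}
Let $d\ge2$ and $m\ge1$, and assume \eqref{mult}. Let $N_1,\ldots,N_m$ be positive integers with product $N\ge\psi(1)$, and let $\mu_N=N^{-1}\sum_n\delta_{n\cdot\alpha}$, where the sum is over $1\le n_j\le N_j$, $1\le j\le m$. Then
\[ W_\infty(\mu_N,\Vol)\ll\frac{1}{\psi^{-1}(N)} \]
with an implied constant depending only on $I$, $d$ and $m$.
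\end{thm}

This implies \cite[Theorem 4]{BG}, without the upper bound on the growth of $\psi$ assumed there. Indeed, the bounds in that theorem have the form $p^{1/2}/F^{-1}(y)$ with $F\ge\psi$ and $y\ll p^{1/2}N$, where $p=\log N$ in the case of $W_\infty$. They are $\gg1/\psi^{-1}(N)$ because $\psi^{-1}(uN)\le u^{1/d}\psi^{-1}(N)$ for $u\ge1$.

\section{Approach}\label{approach}

\subsection{Transporting a nearly uniform measure}

The trivial bound \eqref{trivial} improves when $\nu$ is close to uniform. The excess mass need not make the whole journey, since it can be passed along in a relay through the uniform background.

\begin{lem}\label{relay}
Let $\nu$ and $\kappa$ be probability measures on $\T^d$, and let $\varepsilon>0$. If $\|\nu-\Vol\|_\infty\le\varepsilon$, then $W_\infty(\nu,\nu*\kappa)\le4\varepsilon\,\rad(\kappa)$.
\end{lem}

\begin{proof}
By \eqref{trivial} we may assume $\varepsilon<1/4$. Let $L=\lfloor1/(2\varepsilon)\rfloor\ge1/(4\varepsilon)$, and write $\nu=(1-\varepsilon)\Vol+g$, so that $0\le g\le2\varepsilon\Vol$. Fix $y\in(-1/2,1/2]^d$ and put $g_i=g*\delta_{iy/L}$. Then
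\[ g_0+g_1+\cdots+g_{L-1}\le g+2\varepsilon(L-1)\Vol\le\nu . \]
Translate this part of $\nu$ by $y/L$, and leave the rest in place. The result is
\[ \nu-g_0+g_L=(1-\varepsilon)\Vol+g*\delta_y=\nu*\delta_y . \]
We have thus coupled $\nu$ with $\nu*\delta_y$, moving no mass farther than $|y|/L\le4\varepsilon\|y\|$. The coupling depends measurably on $y$, and its integral with respect to $\mathrm{d}\kappa(y)$ is the required coupling of $\nu$ and $\nu*\kappa$.
\end{proof}

\subsection{Transference}

The next lemma is a weak form of the classical transference principle. We recall the standard proof by projection, as in \cite{LLS}.

\begin{lem}\label{transference}
Let $\Lambda\subset\R^s$ be a lattice of full rank whose dual $\Lambda^*$ has no nonzero vector of length less than $1$. Then every point of $\R^s$ is at distance less than $s^2$ from $\Lambda$.
\end{lem}

\begin{proof}
By Minkowski's theorem, a lattice of covolume $D$ in $\R^s$ has a nonzero vector of length at most $\sqrt s\,D^{1/s}$. The covolumes of $\Lambda$ and $\Lambda^*$ are reciprocal, so applying this to both lattices gives $v\in\Lambda$ with $0<|v|\le s$. This settles $s=1$. For $s\ge2$, the orthogonal projection of $\Lambda$ to $v^\perp$ is a lattice with dual $\Lambda^*\cap v^\perp$. By induction, for any $x\in\R^s$ there is $w\in\Lambda$ such that the projection of $x-w$ is shorter than $(s-1)^2$. After adding a suitable integer multiple of $v$ to $w$, we have $|x-w|<(s-1)^2+s/2<s^2$.
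\end{proof}

\section{Equidistribution in the torus}

\subsection{Kronecker sequences}\label{kronecker}

\begin{lem}\label{kernel}
Let $\alpha\in\R^d$ and $\mu_N=N^{-1}\sum_{n=1}^N\delta_{n\alpha}$. For each $1\le M\le N$ there is a probability measure $\kappa_M$ on $\T^d$ with
\[ \rad(\kappa_M)\le r_M\qquad\textrm{and}\qquad\|\mu_N*\kappa_M-\Vol\|_\infty\le\frac{M-1}{N}. \]
\end{lem}

\begin{proof}
Partition $\T^d$ into Borel sets $E_0,\ldots,E_{M-1}$ such that $\|x+h\alpha\|\le r_M$ for $x\in E_h$. Let $\rho_h$ be the restriction of $\Vol$ to $E_h$, and let $\kappa_M=\sum_h\rho_h*\delta_{h\alpha}$. Then $\rad(\kappa_M)\le r_M$ and
\[ N\mu_N*\kappa_M=\sum_{h=0}^{M-1}\ \sum_{n=h+1}^{h+N}\rho_h*\delta_{n\alpha}. \]
For every $h$, the range of $n$ contains $[M,N]$ and is contained in $[1,N+M-1]$. As $\sum_h\rho_h*\delta_{n\alpha}=\Vol$ for each fixed $n$, the double sum lies between $(N-M+1)\Vol$ and $(N+M-1)\Vol$.
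\end{proof}

\begin{proof}[Proof of Theorem \ref{covering}]
Some point of the torus is at distance $r_N$ from the support of $\mu_N$, and each of its neighborhoods has positive volume. This gives the lower bound.

For the upper bound, let $2^J\le N<2^{J+1}$ and define
\[ \nu_j=\mu_N*\kappa_{2^J}*\kappa_{2^{J-1}}*\cdots*\kappa_{2^j},\qquad0\le j\le J . \]
Convolution is commutative, so Lemma \ref{kernel} and \eqref{contract} give $\|\nu_j-\Vol\|_\infty\le(2^j-1)/N$. In particular, $\nu_0=\Vol$. We pass from $\mu_N$ to $\nu_J$ by \eqref{trivial}, and from $\nu_{j+1}$ to $\nu_j=\nu_{j+1}*\kappa_{2^j}$ by Lemma \ref{relay}. This yields
\[ W_\infty(\mu_N,\Vol)\le r_{2^J}+\sum_{j=0}^{J-1}4\,\frac{2^{j+1}}{N}\,r_{2^j}\le\frac8N\sum_{j=0}^J2^jr_{2^j}\le\frac{16}{N}\sum_{M=1}^Nr_M . \]
The last step uses $r_{2^j}\le r_M$ for $2^{j-1}<M\le2^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
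Since $\sum_{M=1}^NM^{-1/d}\le2N^{1-1/d}$ for $d\ge2$, by Theorem \ref{covering} it suffices to show $r_M\ll(cM)^{-1/d}$. Let $C=(d+1)^2$. Condition \eqref{bad} forces $c\le1/2$, so the estimate is trivial for $M\le2C$. Otherwise put $\eta=2C/M<1$ and $T=(c/\eta)^{1/d}$, and consider the dual pair of lattices
\[ \begin{split}
\Lambda&=\left\{\big(T(z+h\alpha),\ \eta h\big):z\in\Z^d,\ h\in\Z\right\},\\
\Lambda^*&=\left\{\big(k/T,\ (\ell-\langle k,\alpha\rangle)/\eta\big):k\in\Z^d,\ \ell\in\Z\right\}.
\end{split} \]
Every nonzero vector of $\Lambda^*$ has length at least $1$. This is clear if $k=0$ or $|k|>T$, and if $0<|k|\le T$, then $\|\langle k,\alpha\rangle\|\ge cT^{-d}=\eta$ by \eqref{bad}. Given $x\in\R^d$, Lemma \ref{transference} provides a point of $\Lambda$ at distance less than $C$ from $(-Tx,C)$. For this point, $0<h<M$ and $\|x+h\alpha\|<C/T$. Hence $r_M\le C/T\ll(cM)^{-1/d}$.
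\end{proof}

\subsection{Higher rank lattices}\label{higher}

We now prove Theorem \ref{rank}. Implied constants in this section depend only on $I$, $d$ and $m$. Fix $H\ge1$ with $\psi(H)\le N$. It suffices to show $W_\infty(\mu_N,\Vol)\ll1/H$. For $S\in(0,\infty)^m$, let
\[ v(S)=S_1\cdots S_m\qquad\textrm{and}\qquad P_S=\{h\in\Z^m:0\le h_j<S_j\textrm{ for all }j\}. \]

\begin{lem}\label{rankcovering}
There is a constant $K\ll1$ such that whenever $v(S)\le N$ and $x\in\T^d$, some $h\in P_S$ satisfies
\[ \|x+h\cdot\alpha\|\le R(S):=\frac KH\left(\frac{N}{v(S)}\right)^{1/d}. \]
\end{lem}

\begin{proof}
Let $C=(d+m)^2$, $\gamma=\min\{1,I(2C)^{-m}\}$ and $T=H(\gamma v(S)/N)^{1/d}\le H$. We find $h$ with $\|x+h\cdot\alpha\|\le C/T$. If $T<1$, then $h=0$ will do. Otherwise $\psi(T)\le(T/H)^d\psi(H)\le\gamma v(S)$. Let $J=\{j:S_j>2C\}$, and let $\eta_j=2C/S_j<1$ for $j\in J$. For $k\in\Z^d$ with $0<|k|\le T$, we have
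\[ \prod_{j\in J}\eta_j\le\frac{(2C)^m}{v(S)}\le\frac{I}{\psi(T)}\le\prod_{j=1}^m\|\langle k,\alpha_j\rangle\| . \]
All factors on the right are at most $1/2$. Thus $J$ is nonempty, and for each such $k$ some $j\in J$ satisfies $\|\langle k,\alpha_j\rangle\|\ge\eta_j$. The lattice
\[ \Big\{\Big(T\Big(z+\sum_{j\in J}h_j\alpha_j\Big),\ (\eta_jh_j)_{j\in J}\Big):z\in\Z^d,\ h_j\in\Z\Big\} \]
has dual vectors $(k/T,((\ell_j-\langle k,\alpha_j\rangle)/\eta_j)_{j\in J})$ with $k\in\Z^d$, $\ell_j\in\Z$, so it satisfies the hypothesis of Lemma \ref{transference}. Apply that lemma to the point $(-Tx,C,\ldots,C)$, and put $h_j=0$ for $j\notin J$.
\end{proof}

Using Lemma \ref{rankcovering} as in the proof of Lemma \ref{kernel}, we obtain measures $\rho_h\ge0$, $h\in P_S$, with $\sum_h\rho_h=\Vol$, such that
\[ \kappa_S=\sum_{h\in P_S}\rho_h*\delta_{h\cdot\alpha}\qquad\textrm{satisfies}\qquad\rad(\kappa_S)\le R(S). \]
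An $S$-box is a product $A\subset\Z^m$ of $m$ intervals of integers, possibly empty, the $j$th of which has at most $S_j$ elements. Write $\sigma_A=\sum_{n\in A}\delta_{n\cdot\alpha}$, and let $\lambda=(8m^2)^{-2}$.

\begin{lem}\label{rankkernel}
For every $S$ with $v(S)\le N$ and every integer $t\ge0$, there is a probability measure $\kappa_{S,t}$ such that $\rad(\kappa_{S,t})\le\lambda^{-m}(2m\lambda^{-1/2})^tR(S)$ and, for all $S$-boxes $A$,
\[ \big\|\sigma_A*\kappa_{S,t}-|A|\Vol\big\|_\infty\le2^m(2m\lambda)^tv(S). \]
\end{lem}

\begin{proof}
For $t=0$, take $\kappa_{S,0}=\kappa_S$. The translates $A+h$, $h\in P_S$, all lie in a single $2S$-box. Hence $\sigma_A*\kappa_S=\sum_h\sigma_{A+h}*\rho_h$ lies between $0$ and $2^mv(S)\Vol$, as does $|A|\Vol$.

Assume the claim for $t$ and all $S$. Let $S^{(j)}$ be obtained from $S$ by multiplying its $j$th coordinate by $\lambda$, and define
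\[ \kappa'=\kappa_{S^{(1)},t}*\cdots*\kappa_{S^{(m)},t},\qquad\kappa_{S,t+1}=\kappa_{\lambda S}*\kappa' . \]
The bound on the radius follows from $R(\lambda S)\le\lambda^{-m}R(S)$ and $R(S^{(j)})\le\lambda^{-1/2}R(S)$, where we use $d\ge2$. If $\rho_h$ are the measures defining $\kappa_{\lambda S}$, then
\begin{equation}\label{identity}
\sigma_A*\kappa_{S,t+1}-|A|\Vol=\sum_{h\in P_{\lambda S}}(\sigma_{A+h}-\sigma_A)*\kappa'*\rho_h .
\end{equation}
Pass from $A$ to $A+h$ one coordinate at a time, using
\[ \mathbf 1_{[a+h_j,b+h_j)}-\mathbf 1_{[a,b)}=\mathbf 1_{[b,b+h_j)}-\mathbf 1_{[a,a+h_j)} . \]
This gives $\sigma_{A+h}-\sigma_A=\sum_{j=1}^m(\sigma_{B_j}-\sigma_{B_j'})$, where $B_j$ and $B_j'$ are $S^{(j)}$-boxes of equal cardinality. Convolution with a further probability measure does not increase $\|\cdot\|_\infty$, so the induction hypothesis yields
\[ \|(\sigma_{A+h}-\sigma_A)*\kappa'\|_\infty\le2m\cdot2^m(2m\lambda)^t\lambda v(S). \]
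The masses of the $\rho_h$ add up to $1$, so the same bound holds for \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $S=(N_1,\ldots,N_m)$, so that $R(S)=K/H$, and let $\nu_t=\mu_N*\kappa_{S,0}*\cdots*\kappa_{S,t}$. By Lemma \ref{rankkernel} and \eqref{contract}, $\|\nu_t-\Vol\|_\infty\ll(2m\lambda)^t$. From \eqref{trivial} we get $W_\infty(\mu_N,\nu_0)\ll1/H$, and from Lemma \ref{relay},
\[ W_\infty(\nu_t,\nu_{t+1})\ll\frac{(2m\lambda)^t(2m\lambda^{-1/2})^t}{H}=\frac{1}{2^tH}. \]
Finally, Lemma \ref{relay} with $\kappa=\Vol$ shows that $W_\infty(\nu_t,\Vol)\to0$ as $t\to\infty$. Summing over $t$ completes the proof.
\end{proof}

\section{Equidistribution on the sphere}\label{spheresection}

We construct a zonal partition of the sphere into cells of equal area, in the manner of Rakhmanov, Saff and Zhou \cite{RSZ}. The number of cells in each zone is the denominator of a good rational approximation to $\alpha$. As in the proof of the Denjoy--Koksma inequality, the points of the zone then have nearly equally spaced longitudes.

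\begin{proof}[Proof of Theorem \ref{sphere}]
We partition $\T\times[0,1)$ into rectangles $D_0,\ldots,D_{N-1}$ of area $1/N$ such that all of $\phi(D_i)$ is within distance $38/(c\sqrt N)$ of $s_i$. Spreading the mass at $s_i$ uniformly over $\phi(D_i)$ then gives the required coupling.

Suppose that $0\le n<N$ and that $D_0,\ldots,D_{n-1}$ partition $\T\times[0,n/N)$. Let
\[ Q=\sqrt{\min\{n+1,N-n\}}\in[1,\sqrt N]. \]
Dirichlet's approximation theorem gives coprime integers $a$ and $q$ with $1\le q\le Q$ and $|q\alpha-a|<1/Q$. The hypothesis $q\|q\alpha\|\ge c$ implies $q>cQ$. Note also that $n+q\le N$. For $0\le j<q$, define
\[ D_{n+j}=\left(n\alpha+\frac{ja}{q}+\left[0,\frac1q\right)\right)\times\left[\frac nN,\frac{n+q}{N}\right). \]
Since $a$ and $q$ are coprime, these rectangles of area $1/N$ partition $\T\times[n/N,(n+q)/N)$. Replace $n$ by $n+q$ and repeat until $n=N$.

To estimate distances, let $(x,y)\in D_{n+j}$. We travel from $s_{n+j}$ to $\phi(x,y)$ first along a parallel and then along a meridian. We have
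\[ \|x-(n+j)\alpha\|\le\frac1q+\frac{j}{qQ}\le\frac2q . \]
As $j<Q\le n+1$, we also have $\min\{n+j,N-n-j\}\le2Q^2$, so the parallel through $s_{n+j}$ has radius at most $2\sqrt2\,Q/\sqrt N$. The first leg therefore has length at most
\[ 2\pi\cdot\frac2q\cdot\frac{2\sqrt2\,Q}{\sqrt N}\le\frac{36}{c\sqrt N}. \]
The polar angle $\arccos(1-2u)$ has derivative $(u(1-u))^{-1/2}\le u^{-1/2}+(1-u)^{-1/2}$. Hence the second leg has length at most
\[ \int_{n/N}^{(n+q)/N}\left(\frac{1}{\sqrt u}+\frac{1}{\sqrt{1-u}}\right)\mathrm du\le\frac{2}{\sqrt N}\left(\frac{q}{\sqrt{n+q}}+\frac{q}{\sqrt{N-n}}\right)\le\frac{4}{\sqrt N}. \]
Since $c\le\|\alpha\|\le1/2$, the total length is at most $38/(c\sqrt N)$.
\end{proof}

\end{document}
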